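# The sharp conductivity threshold for a temperature-dependent model of nonlocal adhesive contact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonfanti, Colturato and Rossi proved global existence of weak energy solutions for a three-dimensional thermoviscoelastic body in nonlocal adhesive contact, when the heat conductivity satisfies $\alpha(s)\asymp1+s^\mu$ with $\mu>1$. We determine exactly when such a theorem holds. Let $\alpha$ be continuous, bounded below by a positive constant and polynomially bounded, and let $K(s)=\int_0^s\alpha$. Solutions with finite viscous dissipation exist for all admissible data if and only if
$$\int_1^\infty \frac{s^{1/3}}{K(s)}\,ds<\infty .$$
For power laws this means $\mu>1/3$. When the integral diverges, a generic integrable initial temperature admits no such solution on any time interval.

## 1. Setting and results

### 1.1. The system

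We study the model derived in [2], in the general form considered in [3].

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain with outer normal $\mathbf n$. Its boundary is $\overline{\Gamma_D}\cup\overline{\Gamma_N}\cup\overline\Gamma$, with disjoint relatively open parts. The part $\Gamma_D$ has positive measure. The contact surface $\Gamma$ is flat and is identified with a bounded Lipschitz domain in $\mathbb R^2$. For $T>0$ put
$$Q=\Omega\times(0,T),\qquad \Sigma=\Gamma\times(0,T),\qquad V=\{z\in H^1(\Omega;\mathbb R^3):z=0\text{ on }\Gamma_D\}.$$

The unknowns are the bulk temperature $\theta$, the surface temperature $\omega$ (called $\theta_{\rm s}$ in [3]), the displacement $u$ and the adhesion parameter $\chi$. Traces are denoted by the same letters. We assume the following throughout.

**(H1)** The tensors $\mathbb E,\mathbb V$ have $L^\infty$ entries and the usual symmetries, and are uniformly positive definite on symmetric matrices. The ellipticity constant of $\mathbb V$ is $\nu_0$.

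**(H2)** The functions $\widehat\eta,\widehat\beta:\mathbb R\to[0,\infty]$ are convex, lower semicontinuous and vanish at $0$, and $\operatorname{dom}\widehat\beta\subset[0,1]$. The kernel $j\in L^\infty(\Gamma\times\Gamma)$ is symmetric and nonnegative. Also $0\le k\in C([0,1])$ and $\lambda,\gamma\in C^1([0,1])$.

**(H3)** $\alpha\in C([0,\infty))$ and $c_0\le\alpha(s)\le c_1(1+s)^N$ for some $c_0,c_1>0$ and $N\ge0$.

Let $K(s)=\int_0^s\alpha$, let $\beta=\partial\widehat\beta$, and let $A=-\Delta$ be the Neumann Laplacian on $\Gamma$. On $V$ define
$$\mathsf e(u,z)=\int_\Omega\mathbb E\varepsilon(u):\varepsilon(z),\qquad \mathsf v(u,z)=\int_\Omega\mathbb V\varepsilon(u):\varepsilon(z),\qquad \Phi(z)=\int_\Gamma\widehat\eta(z\cdot\mathbf n).$$

The data are called **admissible** if

- $0\le h\in L^1(Q)$, $0\le\ell\in L^1(\Sigma)$ and $F\in W^{1,1}(0,T;V^*)$;
- $u_0\in V$ with $\Phi(u_0)<\infty$, and $\chi_0\in H^1(\Gamma)$ with $\widehat\beta(\chi_0)\in L^1(\Gamma)$;
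- $\theta_0\in L^1(\Omega)$, $\omega_0\in L^1(\Gamma)$, and $\theta_0,\omega_0\ge\theta_*$ for a constant $\theta_*>0$.

With $J[v](x)=\int_\Gamma j(x,y)v(y)\,dy$, set
$$a_\chi=\chi(1+J[\chi]),\qquad G(u,\chi)=\tfrac12\big(|u|^2+|u|^2J[\chi]+J[\chi|u|^2]\big),$$
$$P_\chi v=k(\chi)v+\chi J[\chi v],\qquad b_\chi=P_\chi1,\qquad H_\chi(v,w)=b_\chi v^2-vP_\chi w,$$
$$f(\theta,u)=\mathbb V\varepsilon(u_t):\varepsilon(u_t)+\theta\operatorname{div}u_t+h,\qquad g(\omega,\chi)=\chi_t^2+\omega\lambda'(\chi)\chi_t+\ell .$$

The system of [3] reads, for a.e. $t$,
$$\langle\theta_t,v\rangle+\int_\Omega\nabla K(\theta)\cdot\nabla v+\int_\Gamma H_\chi(\theta,\omega)v=\int_\Omega f(\theta,u)v,\tag{1}$$
$$\langle\omega_t,v\rangle+\int_\Gamma\nabla K(\omega)\cdot\nabla v+\int_\Gamma H_\chi(\omega,\theta)v=\int_\Gamma g(\omega,\chi)v,\tag{2}$$
$$\mathsf v(u_t,z)+\mathsf e(u,z)+\int_\Omega\theta\operatorname{div}z+\int_\Gamma a_\chi u\cdot z+\langle\zeta,z\rangle=\langle F,z\rangle,\qquad\zeta\in\partial\Phi(u),\tag{3}$$
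$$\chi_t+A\chi+\xi=-\gamma'(\chi)-\lambda'(\chi)\omega-G(u,\chi),\qquad\xi\in\beta(\chi).\tag{4}$$
The test functions are $v\in W^{1,3+\epsilon}(\Omega)$ in (1) and $v\in W^{1,2+\epsilon}(\Gamma)$ in (2), for every $\epsilon>0$, and $z\in V$ in (3). Since $\Phi$ depends only on the trace on $\Gamma$, the selection $\zeta$ is a functional on the trace space, as in [3].

The mechanical energy, total energy and exchange dissipation are
$$\mathcal W=\tfrac12\mathsf e(u,u)+\Phi(u)+\int_\Gamma\Big(\tfrac12a_\chi|u|^2+\tfrac12|\nabla\chi|^2+\widehat\beta(\chi)+\gamma(\chi)\Big),\qquad \mathcal E=\mathcal W+\int_\Omega\theta+\int_\Gamma\omega,$$
$$\mathcal D_\chi(\theta,\omega)=\int_\Gamma k(\chi)(\theta-\omega)^2+\iint_{\Gamma\times\Gamma}j(x,y)\chi(x)\chi(y)\big(\theta(x)-\omega(y)\big)^2 .$$

For $0\le\chi\le1$, the operator $P_\chi$ is symmetric, preserves positivity, and is bounded on every $L^p(\Gamma)$ uniformly in $\chi$. Young's inequality and the symmetry of $j$ give, for $v,w\ge0$,
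$$0\le vP_\chi w\le\tfrac12\big(b_\chi v^2+P_\chi(w^2)\big),\qquad\int_\Gamma P_\chi w=\int_\Gamma b_\chi w,\tag{5}$$
$$\int_\Gamma\big(H_\chi(v,w)+H_\chi(w,v)\big)=\mathcal D_\chi(v,w)\ge\tfrac12\int_\Gamma b_\chi v^2-\int_\Gamma b_\chi w^2.\tag{6}$$

For $(O,d)=(\Omega,3)$ or $(\Gamma,2)$, let $\mathcal T(O)$ be the class of positive functions $\vartheta\in L^\infty(0,T;L^1(O))\cap L^2(O\times(0,T))$ such that
$$\vartheta,\ K(\vartheta)\in L^1(0,T;W^{1,q}(O)),\qquad \vartheta\in W^{1,1}(0,T;W^{1,q'}(O)^*)\qquad\text{for all }1<q<\tfrac d{d-1}.$$

**Definition.** A *weak energy solution* is a quadruple with
$$\theta\in\mathcal T(\Omega),\qquad\omega\in\mathcal T(\Gamma),\qquad b_\chi\theta^2\in L^1(\Sigma),\qquad u\in H^1(0,T;V),$$
$$\chi\in H^1(0,T;L^2(\Gamma))\cap L^\infty(0,T;H^1(\Gamma)),\qquad A\chi\in L^2(\Sigma),$$
that takes the initial values, satisfies (1)–(4) with $\zeta\in L^2(0,T;V^*)$ and $\xi\in L^2(\Sigma)$, and obeys
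$$\mathcal E(t)+\int_s^t\mathcal D_\chi(\theta,\omega)=\mathcal E(s)+\int_s^t\Big(\int_\Omega h+\int_\Gamma\ell+\langle F,u_t\rangle\Big)\qquad(0\le s\le t\le T).\tag{7}$$

By (5), all terms in (1) and (2) are integrable. This is the notion of [3], except that [3] also asks that the temperatures lie in $L^2(0,T;H^1)$. Corollary C shows that this extra regularity is recovered for $\mu>1$ and is generically impossible for $\mu\le1$. As in [3], $A\chi\in L^2(\Sigma)$ gives $\chi\in L^2(0,T;H^2(\Gamma))$ whenever elliptic regularity holds on $\Gamma$, for example if $\Gamma$ is convex or $C^{1,1}$.

### 1.2. Previous results

To our knowledge, the best result for (1)–(4) is that of Bonfanti, Colturato and Rossi [3, Theorem 1]. They prove global existence, with temperatures bounded away from zero, if
$$c_0(1+s^\mu)\le\alpha(s)\le c_1(1+s^\mu),\qquad\mu>1.$$
They also assume $h,\ell\in L^2(0,T;(H^1)^*)$, $F\in H^1(0,T;V^*)$, semiconcavity of $\lambda$ and Lipschitz continuity of $\gamma'$. Their flow rule has an additional multiplier $\sigma\in[0,1]$ in front of $G$. Continuity of $k$ and $\lambda'$ and regularity of $\Gamma$, which we state explicitly, are used in their proof.

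The restriction $\mu>1$ is typical of this line of work. For a related damage model in three dimensions, Rocca and Rossi [9], building on [5], obtain entropic solutions for $\mu>1$ and weak solutions for $1<\mu<5/3$. Roubíček [10] treats Kelvin–Voigt thermoviscoelasticity by assuming growth of the heat capacity or of the viscosity instead.

More recently, Winkler [14] treated the Kelvin–Voigt system with inertia, without contact, and with constant conductivity and heat capacity. Fricke [6] proved positive lower bounds for the temperature of these solutions. They are generalized solutions: the heat equation is replaced by renormalized inequalities, a defect measure is allowed in three dimensions, and finite viscous dissipation is not asserted.

### 1.3. New results

For $p\ge2$ put
$$I_p=\int_1^\infty\frac{s^{p-5/3}}{K(s)}\,ds .$$

**Theorem A (existence).** *If $I_2<\infty$, then for every $T>0$ and all admissible data there is a weak energy solution with the following properties.*

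1. *With $C_*=\max\{3/(4\nu_0),\|\lambda'\|_\infty^2/4\}$, we have $\theta,\omega\ge\theta_*/(1+C_*\theta_*t)$.*
2. *Both temperatures are weakly continuous from $[0,T]$ into $L^1$.*
3. *$\theta\in L^p(Q)$ for every $p\ge2$ with $I_p<\infty$.*
4. *If $\int_0^\infty ds/\alpha(s)<\infty$, both temperatures belong to $L^2(0,T;H^1)$.*

**Theorem B (nonexistence).** *Let $p\ge2$ and $\theta_*>0$, and suppose $I_p=\infty$. There is a dense $G_\delta$ subset $\mathcal G$ of $\{\theta_0\in L^1(\Omega):\theta_0\ge\theta_*\}$ with the following property. If $\theta_0\in\mathcal G$, then for no $T>0$ and no choice of the other admissible data is there a weak energy solution with $\theta\in L^p(Q)$. In particular, for $p=2$ there is no weak energy solution at all.*

**Corollary C.**

(a) *Weak energy solutions exist for all admissible data if and only if $I_2<\infty$.*

(b) *Let $\alpha$ be comparable to a nondecreasing function. Weak energy solutions with temperatures in $L^2(0,T;H^1)$ exist for all admissible data if and only if $\int_0^\infty ds/\alpha(s)<\infty$.*

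*Proof.* Part (a) is immediate. If $\int_0^\infty1/\alpha<\infty$, then $s^2\le K(s)\int_0^s1/\alpha$ gives $I_2<\infty$, and Theorem A applies. Otherwise $K(s)\le Cs\alpha(s)$ gives $I_{8/3}=\infty$. Since $\int_\Omega\theta^{8/3}\le\|\theta\|_1^{2/3}\|\theta\|_6^2$, a solution with $\theta\in L^2(0,T;H^1)$ has $\theta\in L^{8/3}(Q)$. Theorem B excludes this for generic $\theta_0$. ∎

For $\alpha\asymp1+s^\mu$, the condition in (a) is $\mu>1/3$. For $\alpha\asymp(1+s)^{1/3}\log^a(e+s)$, it is $a>1$. Theorem A thus contains the existence theorem of [3], removes its additional hypotheses and the multiplier $\sigma$, and extends it to the largest possible class of conductivities within (H3). When $I_2=\infty$, we make no claim about bounded initial temperatures or about solutions with infinite dissipation.

**Methods and credit.** The existence proof uses the truncation test functions of Boccardo and Gallouët [1]. The idea of absorbing the dissipation by an estimate for the coupled system appears in [10]. We carry it out on individual level sets, which gives the exact condition. The quadratic boundary terms are treated as absorption terms, as in [7], because trace estimates no longer control them. The barrier for positivity is that of [5, 9].

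The nonexistence proof writes the heat source as a divergence plus harmless terms. It then combines Newtonian potentials, used for filtration equations by Pierre [8], with a contact-set argument of Aleksandrov–Bakelman–Pucci type [11, 13].

## 2. The mechanical subsystem

We use the following result [4, Theorem 3.6]. Let $\mathcal H$ be a Hilbert space, and let $\Psi:\mathcal H\to[0,\infty]$ be convex and lower semicontinuous with $\Psi(0)=0$. Let $\Psi(y_0)<\infty$ and $\phi\in L^2(0,T;\mathcal H)$. Then
$$y'+\partial\Psi(y)\ni\phi,\qquad y(0)=y_0$$
has a unique solution $y\in H^1(0,T;\mathcal H)$. The function $\Psi(y)$ is absolutely continuous, and
$$|y'|^2+\tfrac d{dt}\Psi(y)=(\phi,y').\tag{8}$$
By monotonicity, two solutions with the same initial value satisfy $|y_1-y_2|(t)\le\int_0^t|\phi_1-\phi_2|$.

**Lemma 1.** *Let $B(t)$ be a uniformly bounded, strongly measurable family of linear operators on $\mathcal H$. Then $y'+\partial\Psi(y)+By\ni\phi$, $y(0)=y_0$, has a unique solution in $H^1(0,T;\mathcal H)$. Suppose the families $B_n$ are uniformly bounded, and $\phi_n\to\phi$ and $B_ny\to By$ in $L^2(0,T;\mathcal H)$. Then the corresponding solutions satisfy $y_n\to y$ in $H^1(0,T;\mathcal H)$.*

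*Proof.* The comparison estimate above and Picard iteration give existence and uniqueness. With Gronwall's lemma, it also gives $y_n\to y$ uniformly. Hence $\phi_n-B_ny_n\to\phi-By$ in $L^2$. By (8), $y_n'$ is bounded in $L^2$, so it converges weakly to $y'$. By (8) and lower semicontinuity,
$$\limsup_n\int_0^T|y_n'|^2\le\Psi(y_0)-\Psi(y(T))+\int_0^T(\phi-By,y')=\int_0^T|y'|^2 .$$
The convergence is therefore strong. ∎

Given $\bar\theta\in L^2(Q)$ and $\bar\omega,\bar\chi\in L^2(\Sigma)$ with $0\le\bar\chi\le1$, define $(u,\chi)=\mathcal M(\bar\theta,\bar\omega,\bar\chi)$ in two steps.

First solve (3) with $(\bar\theta,\bar\chi)$ in place of $(\theta,\chi)$ and with $u(0)=u_0$. This is Lemma 1 in $V$, with $\Psi=\Phi$ and scalar product $\mathsf v$. By Korn's inequality, $\mathsf v$ defines an equivalent norm.

Then solve
$$\chi_t+A\chi+\beta(\chi)\ni-\gamma'(\bar\chi)-\lambda'(\bar\chi)\bar\omega-G(u,\bar\chi),\qquad\chi(0)=\chi_0.\tag{9}$$
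The right side lies in $L^2(\Sigma)$ because the trace maps $V$ into $L^4(\Gamma)$. Here we work in $L^2(\Gamma)$ with $\Psi(\chi)=\int_\Gamma(\frac12|\nabla\chi|^2+\widehat\beta(\chi))$. We use the standard facts that $\partial\Psi=A+\beta$ and $\|A\chi\|_2\le\|A\chi+\xi\|_2$ for $\xi\in\beta(\chi)$ [4, Proposition 2.17]. In particular $0\le\chi\le1$ and $A\chi,\xi\in L^2(\Sigma)$.

**Lemma 2.** *The map $\mathcal M$ is continuous into $H^1(0,T;V)\times H^1(0,T;L^2(\Gamma))$. On bounded sets of arguments, $\chi$ is bounded in $H^1(0,T;L^2(\Gamma))\cap L^\infty(0,T;H^1(\Gamma))$. If $(u,\chi)=\mathcal M(\bar\theta,\bar\omega,\chi)$, then $\mathcal W$ is absolutely continuous and*
$$\frac{d\mathcal W}{dt}+\int_\Omega\big(f(\bar\theta,u)-h\big)+\int_\Gamma\big(g(\bar\omega,\chi)-\ell\big)=\langle F,u_t\rangle.\tag{10}$$

*Proof.* Let the arguments converge in $L^2$. The coefficients $a_{\bar\chi}$, $J[\bar\chi]$, $\lambda'(\bar\chi)$ and $\gamma'(\bar\chi)$ are uniformly bounded and converge in measure. Lemma 1 gives convergence of $u$ in $H^1(0,T;V)$, hence of $|u|^2$ in $L^2(\Sigma)$. So the right side of (9) converges in $L^2(\Sigma)$, and Lemma 1 gives convergence of $\chi$. The bounds follow from the comparison estimate, Gronwall's lemma and (8).

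For (10), note that $|u|^2\in H^1(0,T;L^2(\Gamma))$ and $J[\chi]\in H^1(0,T;L^\infty(\Gamma))$. The symmetry of $J$ gives
$$\frac d{dt}\,\frac12\int_\Gamma a_\chi|u|^2=\int_\Gamma a_\chi u\cdot u_t+\int_\Gamma G(u,\chi)\chi_t .$$
Adding the identities (8) for $u$ and $\chi$ yields (10). ∎

## 3. A truncated problem and uniform estimates

In Sections 3 and 4 we assume $I_2<\infty$.

For integers $n\ge\theta_*$, put
$$T_n(s)=\min\{s^+,n\},\qquad K_n(s)=\int_0^s\alpha(T_nr)\,dr,\qquad\hat\theta=T_n\theta,\qquad\hat\omega=T_n\omega,$$
$$f_n=\min\{n,f(\hat\theta,u)\},\qquad g_n=\min\{n,g(\hat\omega,\chi)\}.$$
Since $|\operatorname{div}u_t|\le\sqrt3\,|\varepsilon(u_t)|$, completing squares gives
$$-C_*\hat\theta^2\le f_n\le n,\qquad-C_*\hat\omega^2\le g_n\le n.\tag{11}$$

The truncated problem consists of $(u,\chi)=\mathcal M(\hat\theta,\hat\omega,\chi)$ and
$$\begin{aligned}
\langle\theta_t,v\rangle+\int_\Omega\alpha(\hat\theta)\nabla\theta\cdot\nabla v+\int_\Gamma H_\chi(\hat\theta,\hat\omega)v&=\int_\Omega f_nv&&(v\in H^1(\Omega)),\\
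\langle\omega_t,v\rangle+\int_\Gamma\alpha(\hat\omega)\nabla\omega\cdot\nabla v+\int_\Gamma H_\chi(\hat\omega,\hat\theta)v&=\int_\Gamma g_nv&&(v\in H^1(\Gamma)),
\end{aligned}\tag{12}$$
with $\theta(0)=T_n\theta_0$ and $\omega(0)=T_n\omega_0$.

**Lemma 3.** *The truncated problem has a solution with $\theta,\omega\in L^2(0,T;H^1)\cap H^1(0,T;(H^1)^*)$.*

*Proof.* Let $\mathcal C\subset L^2(Q)\times L^2(\Sigma)^3$ be the closed, bounded, convex set of quadruples $(\bar\theta,\bar\tau,\bar\omega,\bar\chi)$ with $0\le\bar\theta,\bar\tau,\bar\omega\le n$ and $0\le\bar\chi\le1$.

Given such a quadruple, let $(u,\chi)=\mathcal M(\bar\theta,\bar\omega,\bar\chi)$. In (12), including in $f_n$ and $g_n$, replace $\hat\theta$ by $\bar\theta$ in $\Omega$ and by $\bar\tau$ on $\Gamma$, and replace $\hat\omega$ by $\bar\omega$. We obtain two linear uniformly parabolic problems. Their coefficients, sources and boundary fluxes are bounded uniformly over $\mathcal C$. Their unique solutions $\theta,\omega$ are therefore uniformly bounded in the stated spaces.

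Consider the self-map of $\mathcal C$
$$(\bar\theta,\bar\tau,\bar\omega,\bar\chi)\longmapsto\big(T_n\theta,\ T_n(\theta|_\Gamma),\ T_n\omega,\ \chi\big).$$
Its range is relatively compact by Lemma 2 and the Aubin–Lions lemma. For the trace, use compactness in $L^2(0,T;H^{3/4}(\Omega))$.

If the arguments converge, Lemma 2 shows that the coefficients, sources and fluxes converge in measure while remaining bounded. Every weak limit of the solutions then solves the limiting linear problem. By uniqueness and compactness, the map is continuous. Schauder's theorem gives a fixed point. ∎

Fix such a solution. From now on, constants do not depend on $n$.

### 3.1. Positivity

Let $\underline\theta(t)=\theta_*/(1+C_*\theta_*t)$, so that $\underline\theta'=-C_*\underline\theta^2$. The functions $y=(\underline\theta-\theta)^+$ and $z=(\underline\theta-\omega)^+$ vanish at $t=0$.

Where $y>0$ we have $0\le\hat\theta\le\underline\theta$. At such points (11) gives $f_n\ge\underline\theta'$, and on $\Gamma$
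$$H_\chi(\hat\theta,\hat\omega)\le\hat\theta\,P_\chi(\underline\theta-\hat\omega)\le\theta_*P_\chi z .$$
Likewise, where $z>0$ we have $g_n\ge\underline\theta'$ and $H_\chi(\hat\omega,\hat\theta)\le\theta_*P_\chi y$. Testing (12) with $-y$ and $-z$ and using the trace inequality gives
$$\frac12\frac d{dt}\big(\|y\|_{L^2(\Omega)}^2+\|z\|_{L^2(\Gamma)}^2\big)+c_0\|\nabla y\|_2^2\le C\|y\|_{L^2(\Gamma)}\|z\|_{L^2(\Gamma)}\le c_0\|y\|_{H^1(\Omega)}^2+C\|z\|^2_{L^2(\Gamma)} .$$
By Gronwall's lemma,
$$\theta,\omega\ge\underline\theta.\tag{13}$$

### 3.2. Energy and heat sources

Test (12) with $1$ and add (10). Since $f_n\le f(\hat\theta,u)$ and $g_n\le g(\hat\omega,\chi)$, (6) gives
$$\frac{d\mathcal E}{dt}+\mathcal D_\chi(\hat\theta,\hat\omega)\le\int_\Omega h+\int_\Gamma\ell+\langle F,u_t\rangle .$$
Integration by parts gives $|\int_0^t\langle F,u_t\rangle|\le C\sup_{[0,T]}\|u\|_V$. Moreover $\mathcal W\ge c\|u\|_V^2+\frac12\|\nabla\chi\|_2^2-C$. Hence, for some constant $M$,
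$$\sup_t\big(\|\theta\|_1+\|\omega\|_1+\|u\|_V+\|\chi\|_{H^1}\big)+\int_0^T\mathcal D_\chi(\hat\theta,\hat\omega)\le M.\tag{14}$$

Put
$$X=\|\hat\theta\|_{L^2(Q)}^2+\|\hat\omega\|_{L^2(\Sigma)}^2<\infty .$$
Integrating (10) and using Young's inequality gives
$$\|u_t\|_{L^2(0,T;V)}^2+\|\chi_t\|_{L^2(\Sigma)}^2\le C(1+X).\tag{15}$$
By (6) and (14), $\int_\Sigma b_\chi\hat\theta^2\le C(1+X)$. Together with (5) and (15), this yields
$$\begin{aligned}
\Lambda:={}&\|\theta_0\|_1+\|\omega_0\|_1+\|f_n\|_{L^1(Q)}+\|g_n\|_{L^1(\Sigma)}\\
&+\|H_\chi(\hat\theta,\hat\omega)\|_{L^1(\Sigma)}+\|H_\chi(\hat\omega,\hat\theta)\|_{L^1(\Sigma)}\ \le\ C(1+X).
\end{aligned}\tag{16}$$

### 3.3. The level-set estimate

Let $(\vartheta,O)$ denote either $(\theta,\Omega)$ or $(\omega,\Gamma)$. Let $\psi:[0,\infty)\to[0,\infty)$ be bounded, nondecreasing and Lipschitz. Test (12) with $\psi(\vartheta)$. Since $0\le\int_0^s\psi\le s\sup\psi$, we obtain
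$$\int_0^T\!\!\int_O\nabla K_n(\vartheta)\cdot\nabla\psi(\vartheta)\le\Lambda\sup\psi.\tag{17}$$

**Lemma 4.** *There are $s_1\ge1$ and $C$ such that*
$$\big|\{(x,t)\in O\times(0,T):\hat\vartheta>s\}\big|\le\frac{C\Lambda}{s^{2/3}K(s)}\qquad(s\ge s_1).\tag{18}$$
*Moreover, $X$ and $\Lambda$ are bounded independently of $n$, and the functions $\hat\theta^2$, $\hat\omega^2$ are uniformly integrable as $n$ varies.*

*Proof.* Let $s_0=2M/\min\{|\Omega|,|\Gamma|\}$. By (14), at every time $\vartheta\le s_0$ on at least half of $O$. Choose $s_1\ge1$ with $K(s_1)\ge2K(s_0)$. The set in (18) is empty for $s\ge n$, so let $s_1\le s<n$.

For $\psi=\min\{K_n,K(s)\}$, (17) gives
$$\int_0^T\|\nabla\psi(\vartheta)\|_2^2\,dt\le\Lambda K(s).$$
The function $(\psi(\vartheta)-K(s_0))^+$ vanishes on at least half of $O$ and is at least $K(s)/2$ on $\{\vartheta>s\}$. The Sobolev–Poincaré inequality with exponent $6$ therefore gives
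$$|\{\vartheta(t)>s\}|^{1/3}\le CK(s)^{-2}\|\nabla\psi(\vartheta(t))\|_2^2 .$$
Multiply this by the inequality $|\{\vartheta(t)>s\}|^{2/3}\le(M/s)^{2/3}$ and integrate in time. This proves (18).

For $R\ge s_1$, the layer-cake formula now gives
$$\int_0^T\!\!\int_O(\hat\vartheta^2-R^2)^+\le C\Lambda\int_R^\infty\frac{s^{1/3}}{K(s)}\,ds.\tag{19}$$
By (16),
$$X\le R^2(|Q|+|\Sigma|)+C(1+X)\int_R^\infty\frac{s^{1/3}}{K(s)}\,ds .$$
Since $I_2<\infty$, we can fix $R$ so that the coefficient of $1+X$ is at most $1/2$. This bounds $X$, and hence $\Lambda$. Letting $R\to\infty$ in (19) proves uniform integrability. ∎

The layer-cake formula and (18) also give
$$\int_Q\hat\theta^p\le C_p(1+I_p).\tag{20}$$
Taking $\psi(s)=\int_0^{\min\{s,n\}}dr/\alpha(r)$ in (17) gives
$$\int_0^T\!\!\int_O|\nabla\hat\vartheta|^2\le C\int_0^\infty\frac{ds}{\alpha(s)}.\tag{21}$$

### 3.4. The heat flux

**Lemma 5.** *For each $q\in(1,\frac d{d-1})$ there is $r>1$ such that $K_n(\vartheta)$ and $\vartheta$ are bounded in $L^r(0,T;W^{1,q}(O))$. Moreover, $\vartheta_t$ is bounded in $L^1(0,T;W^{1,q'}(O)^*)$.*

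*Proof.* Put $w=K_n(\vartheta)$ and $z=(1+w)^{(1-\delta)/2}$, where $0<\delta<1$. Taking $\psi=1-(1+K_n)^{-\delta}$ in (17) bounds $\nabla z$ in $L^2(O\times(0,T))$. Since $z\le C$ on at least half of $O$ at each time, $z$ is bounded in $L^2(0,T;H^1(O))$. By (H3) and (14), $\int_Oz^\kappa\le C$ for $\kappa=2/(N+1)$.

Define $q_0>2$ by $1/q=1/2+1/q_0$. The restriction on $q$ lets us choose $q_0<q_1<q_2<\infty$ with $H^1(O)\subset L^{q_2}(O)$. Hölder interpolation between the exponents $\kappa$ and $q_2$ gives
$$\|z\|_{q_1}\le C\|z\|_{H^1}^{\nu},$$
with $\nu\in(0,1)$ independent of $\delta$.

Choose $\delta$ so small that $m=(1+\delta)/(1-\delta)$ satisfies $mq_0\le q_1$ and $m\nu<1$. Since $1+w=z^{1+m}$,
$$\|1+w\|_{W^{1,q}}\le C\|z\|_{H^1}\|z\|_{q_1}^m\le C\|z\|_{H^1}^{1+m\nu}.$$
This is the bound for $w$, with $r=2/(1+m\nu)>1$.

The bound for $\vartheta$ follows from $c_0\vartheta\le w$ and $c_0|\nabla\vartheta|\le|\nabla w|$. The bound for $\vartheta_t$ follows from (12), the bound on $\Lambda$, and the embedding $W^{1,q'}(O)\subset C(\overline O)$. ∎

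## 4. Proof of Theorem A

We restore the index $n$, write $P_n=P_{\chi_n}$ and $b_n=b_{\chi_n}$, and pass to subsequences without relabeling.

**Step 1: the temperatures.** By Lemma 5 and the Aubin–Lions–Simon lemma [12, Corollary 4],
$$\theta_n\to\theta\ \text{ in }L^1(Q),\qquad\omega_n\to\omega\ \text{ in }L^1(\Sigma).$$
For $q>1$ the trace $W^{1,q}(\Omega)\to L^1(\Gamma)$ is compact. Hence
$$\|v\|_{L^1(\Gamma)}\le\epsilon\|v\|_{W^{1,q}(\Omega)}+C_\epsilon\|v\|_{L^1(\Omega)},$$
and so $\theta_n\to\theta$ also in $L^1(\Sigma)$. The truncations $\hat\theta_n,\hat\omega_n$ have the same $L^1$ limits, and we may assume that all these convergences hold a.e.

Lemma 4 and Vitali's theorem give
$$\hat\theta_n\to\theta\ \text{ in }L^2(Q),\qquad\hat\omega_n\to\omega\ \text{ in }L^2(\Sigma).\tag{22}$$
Since $K_n=K$ on $[0,n]$, we have $K_n(\theta_n)\to K(\theta)$ and $K_n(\omega_n)\to K(\omega)$ a.e. These convergences therefore also hold weakly in the spaces of Lemma 5.

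**Step 2: the mechanical variables.** By (14) and (15), $\chi_n\to\chi$ in $L^2(\Sigma)$ and a.e. Lemma 2 and (22) show that
$$(u_n,\chi_n)\to(u,\chi)=\mathcal M(\theta,\omega,\chi)\quad\text{in }H^1(0,T;V)\times H^1(0,T;L^2(\Gamma)).$$
Thus (3) and (4) hold, with the required regularity and initial values. The strong convergence also gives
$$f_n\to f(\theta,u)\ \text{ in }L^1(Q),\qquad g_n\to g(\omega,\chi)\ \text{ in }L^1(\Sigma).\tag{23}$$

**Step 3: the exchange terms.** If $v_n\to v$ in $L^1(\Sigma)$, then $P_nv_n\to P_\chi v$ in $L^1(\Sigma)$. Hence both exchange terms converge in measure to the expected limits, and $P_n(\hat\omega_n^2)$ converges in $L^1(\Sigma)$. We show that the exchange terms are uniformly integrable.

By (5),
$$H_{\chi_n}(\hat\theta_n,\hat\omega_n)\ge\tfrac12b_n\hat\theta_n^2-\tfrac12P_n(\hat\omega_n^2).$$
Test the first equation of (12) with $\min\{1,(\theta_n-R)^+\}$. For every $t$ we get
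$$\begin{aligned}
&\int_\Omega(\theta_n(t)-R-1)^++\frac12\int_0^t\!\!\int_{\Gamma\cap\{\theta_n>R+1\}}b_n\hat\theta_n^2\\
&\qquad\le\int_{\{\theta_0>R\}}\theta_0+\int_{Q\cap\{\theta_n>R\}}|f_n|+\frac12\int_{\Sigma\cap\{\theta_n>R\}}P_n(\hat\omega_n^2).
\end{aligned}\tag{24}$$
The sets on the right have measure at most $C/R$, and the integrands are uniformly integrable. So the right side tends to $0$ as $R\to\infty$, uniformly in $n$. Consequently $b_n\hat\theta_n^2$ is uniformly integrable on $\Sigma$.

Next,
$$P_n(\hat\theta_n^2)\le(R+1)^2b_n+P_n\big(\hat\theta_n^2\mathbf 1_{\{\theta_n>R+1\}}\big).$$
By (5) and (24), the last term is uniformly small in $L^1(\Sigma)$ for large $R$. So $P_n(\hat\theta_n^2)$ is uniformly integrable too.

The pointwise inequality in (5) and Vitali's theorem now give $b_\chi\theta^2\in L^1(\Sigma)$ and
$$H_{\chi_n}(\hat\theta_n,\hat\omega_n)\to H_\chi(\theta,\omega),\qquad H_{\chi_n}(\hat\omega_n,\hat\theta_n)\to H_\chi(\omega,\theta)\quad\text{in }L^1(\Sigma).\tag{25}$$

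**Step 4: conclusion.** By (24), the family $\{\theta_n(t)\}_{n,t}$ is uniformly integrable in $\Omega$. The same test in the surface equation, with (23) and (25), shows that $\{\omega_n(t)\}_{n,t}$ is uniformly integrable in $\Gamma$.

Integrate (12) over $(0,t)$ with a fixed test function in $W^{1,q'}$. By Step 1, (23) and (25), every term integrated in time converges. Hence $\theta_n(t)$ and $\omega_n(t)$ converge weakly in $L^1$ for every $t$. The limits are representatives of $\theta$ and $\omega$ that satisfy the integrated forms of (1) and (2) with initial values $\theta_0$ and $\omega_0$.

These identities give the $W^{1,1}$ regularity in time. Together with uniform integrability, they give weak continuity in $L^1$. Testing with $1$ and adding (10) gives (7). Finally, (13), (14), (20) and (21) pass to the limit and give the remaining assertions. ∎

## 5. Proof of Theorem B

We prove a quantitative necessary condition on the initial temperature. Fix $p\ge2$ and $x_0\in\Omega$, and set
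$$r_i=2^{-i},\qquad d_i=\frac{r_i^{2-3p}}{K(r_i^{-3})},\qquad D_n=\sum_{i=1}^n\min\{1,d_i\},\qquad m_n(\theta_0)=\int_{\Omega\cap B(x_0,r_n)}\theta_0 .$$

**Proposition 6.** *If a weak energy solution on some interval $(0,T)$ has $\theta\in L^p(Q)$, then*
$$\sup_n\,D_n\,m_n(\theta_0)^{3p-2}<\infty.\tag{26}$$

*Proof.* Take $x_0=0$, write $B_r=B(0,r)$, and fix $R$ with $\overline{B_{2R}}\subset\Omega$.

**Step 1: the heat source in divergence form.** Define $u_F\in L^\infty(0,T;V)$ by $\mathsf v(u_F,\cdot)=F$, and put
$$S_0=\mathbb E\varepsilon(u)-\mathbb V\varepsilon(u_F)\in L^\infty(0,T;L^2(\Omega)),\qquad S=\mathbb V\varepsilon(u_t)+\theta I+S_0\in L^2(Q).$$
Equation (3) says that $\int_\Omega S:\varepsilon(z)=0$ for $z\in H_0^1(\Omega;\mathbb R^3)$. Taking $z=vu_t$ with $v\in C_c^\infty(\Omega)$ gives
$$\int_\Omega f(\theta,u)v=-\int_\Omega Su_t\cdot\nabla v+\int_\Omega\big(h-S_0:\varepsilon(u_t)\big)v.\tag{27}$$

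Choose $\phi\in C_c^\infty(B_{2R})$ with $0\le\phi\le1$ and $\phi=1$ on $B_R$. Define the following functions, extended by zero to $\mathbb R^3$:
$$\rho=\phi\theta,\qquad w=\phi K(\theta),\qquad Z=\phi Su_t-2K(\theta)\nabla\phi,$$
$$g_0=-\phi\,S_0:\varepsilon(u_t),\qquad g_1=K(\theta)\Delta\phi-Su_t\cdot\nabla\phi .$$
By (1) and (27),
$$\rho_t=\Delta w+\operatorname{div}Z+g_0+g_1+\phi h,\qquad\rho(0)=\phi\theta_0.\tag{28}$$
Here $g_0\in L^2(0,T;L^1)$, while $g_1$ is integrable and vanishes on $B_R$. Hardy's inequality $\|\phi u_t/|x|\|_2\le2\|\nabla(\phi u_t)\|_2$ gives
$$\int_0^T\!\!\int_{\mathbb R^3}\frac{|Z|}{|x|}<\infty.\tag{29}$$

**Step 2: the potential.** Let $\mathcal N(x)=1/(4\pi|x|)$. With convolution in space, put
$$U=\mathcal N*\rho,\qquad E=|\nabla\mathcal N|*|Z|+\mathcal N*(|g_0|+|g_1|).$$
A superscript $\epsilon$ denotes spatial convolution with a nonnegative mollifier supported in $B_\epsilon$. By (28), $U^\epsilon$ is absolutely continuous in time with values in $C^2$ of any closed ball, with an integrable derivative in that space. Since $h\ge0$,
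$$U^\epsilon\ge0,\qquad-\Delta U^\epsilon=\rho^\epsilon\ge0,\qquad\partial_tU^\epsilon\ge-w^\epsilon-E^\epsilon.\tag{30}$$

Fix $i_0$ with $r_{i_0}<\min\{R/2,T,c_0\}$. For $i\ge i_0$ put
$$e_i=r_i^{-2}\int_0^{r_i}\!\!\int_{B_{2r_i}}E .$$
For $a=1,2$ we have $\int_{B_{2r}}|x-y|^{-a}dx\le Cr^3(r+|y|)^{-a}$. Therefore
$$e_i\le C\int_0^T\!\!\int_{\mathbb R^3}\frac{r_i|Z|}{(r_i+|y|)^2}+Cr_i^{1/2}\|g_0\|_{L^2(0,T;L^1)}+\frac{Cr_i}{R}\|g_1\|_{L^1}.$$
Since $\sum_ir_i(r_i+|y|)^{-2}\le C/|y|$, (29) implies
$$\sum_{i\ge i_0}e_i<\infty.\tag{31}$$

**Step 3: the potential cannot fall too quickly.** Let $0<r<R/2$ and $0<L\le sr^2/6$, and suppose that $U(0,\cdot)\ge L$ on $B_{3r}$. We claim that, for a.e. $t$,
$$\|U(t)\|_{L^\infty(\mathbb R^3)}\ge L-tK(s)-\frac1{|B_r|}\int_0^t\!\!\int_{B_{2r}}E.\tag{32}$$

For $\epsilon<r$ and $y\in B_r$, define
$$\Xi(t,y)=\min\Big\{L,\ \min_{x\in\overline{B_{2r}}}\Big[U^\epsilon(t,x)+\frac s6|x-y|^2\Big]\Big\}.$$
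This function is continuous, and it is absolutely continuous in $t$. It satisfies $\Xi(0,y)=L$ and $\Xi(t,y)\le U^\epsilon(t,y)$. Put
$$Y_t(x)=x+\frac3s\nabla U^\epsilon(t,x),\qquad C_t=\{x\in B_{2r}:DY_t(x)\text{ is positive semidefinite}\}.$$
The symmetric matrix $DY_t$ has trace $3(1-\rho^\epsilon/s)$. By the arithmetic–geometric mean inequality,
$$\rho^\epsilon\le s\quad\text{and}\quad0\le\det DY_t\le1\qquad\text{on }C_t.\tag{33}$$

For almost every $(t,y)$, the derivatives $\partial_t\Xi(t,y)$ and $\partial_tU^\epsilon(t,\cdot)$ exist and (30) holds at time $t$. Consider such a point. If $\Xi(t,y)=L$, then $t$ maximizes $\Xi(\cdot,y)$, so $\partial_t\Xi(t,y)=0$.

Otherwise let $x$ attain the inner minimum. Since $U^\epsilon\ge0$, we have $|x-y|^2<6L/s\le r^2$, so $x$ is an interior point of $B_{2r}$. The first- and second-order conditions give $Y_t(x)=y$ and $x\in C_t$. The function
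$$t'\longmapsto U^\epsilon(t',x)+\tfrac s6|x-y|^2-\Xi(t',y)$$
is nonnegative and vanishes at $t'=t$. Hence $\partial_t\Xi(t,y)=\partial_tU^\epsilon(t,x)$.

In both cases, (30) and (33) give
$$-\partial_t\Xi(t,y)\le K(s)+\sum_{x\in C_t,\ Y_t(x)=y}W_\epsilon(t,x),\qquad W_\epsilon:=(w^\epsilon-K(s))^+\mathbf 1_{\{\rho^\epsilon\le s\}}+E^\epsilon .$$
By the area formula and (33), the integral of this sum over $y$ is at most
$$\int_{C_t}W_\epsilon\det DY_t\le\int_{B_{2r}}W_\epsilon .$$
Integrating in $y$ and in time yields
$$\|U(t)\|_\infty\ge\frac1{|B_r|}\int_{B_r}\Xi(t,y)\,dy\ge L-tK(s)-\frac1{|B_r|}\int_0^t\!\!\int_{B_{2r}}W_\epsilon.\tag{34}$$

Now let $\epsilon\to0$. On $B_{2r}\times(0,T)$ we have $E^\epsilon\to E$ and $w^\epsilon\to w=K(\rho)$ in $L^1$, and $\rho^\epsilon\to\rho$ a.e. Also
$$(w^\epsilon-K(s))^+\mathbf 1_{\{\rho^\epsilon\le s\}}\le|w^\epsilon-w|+(K(\rho)-K(s))^+\mathbf 1_{\{\rho^\epsilon\le s\}} .$$
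The last term vanishes where $\rho\le s$ and tends to zero a.e. where $\rho>s$. It is dominated by $w$. Thus $W_\epsilon\to E$ in $L^1$, and (34) gives (32).

**Step 4: summation over scales.** Take $n\ge i_0$ so large that $m:=m_n(\theta_0)\le1$. All constants below are independent of $n$. For $i_0\le i\le n$, put
$$L_i=\frac m{16\pi r_i},\qquad s_i=r_i^{-3},\qquad\tau_i=\frac{L_i}{4K(s_i)} .$$
The ball $B_{r_i}$ carries initial mass at least $m$, so $U(0,\cdot)\ge L_i$ on $B_{3r_i}$. Moreover $L_i\le s_ir_i^2/6$, and $\tau_i\le r_i$ because $K(s)\ge c_0s$.

Call $i$ *good* if $e_i\le m/48$, and *bad* otherwise. By (31),
$$m\cdot\#\{\text{bad }i\}\le C.\tag{35}$$
If $i$ is good and $t<\tau_i$, each of the two subtracted terms in (32) is at most $L_i/4$. Hence
$$\|U(t)\|_\infty\ge L_i/2\qquad\text{for a.e. }t<\tau_i.\tag{36}$$

Since $p'<3$, splitting the Newtonian integral at a radius $\delta$ gives
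$$\|U\|_\infty\le C\big(\delta^{3/p'-1}\|\rho\|_p+\delta^{-1}\|\rho\|_1\big).$$
Optimizing in $\delta$ and using $\rho\in L^\infty(0,T;L^1)$, we get $\|U(t)\|_\infty\le C\|\rho(t)\|_p^{p'/3}$. Equivalently,
$$\|U(t)\|_\infty^{3(p-1)}\le C\|\rho(t)\|_p^p .$$

The numbers $L_i^{3(p-1)}$ form a geometric progression with ratio at least $8$. Any sum of distinct terms is at most twice its largest term. Thus (36) gives, for a.e. $t$,
$$\sum_{i\text{ good}}L_i^{3(p-1)}\mathbf 1_{\{t<\tau_i\}}\le C\|\rho(t)\|_p^p .$$
Integrating in time, we obtain
$$m^{3p-2}\sum_{i\text{ good}}d_i\le C\|\theta\|_{L^p(Q)}^p.\tag{37}$$
Since $m^{3p-2}\le m$, (35) and (37) together bound $m^{3p-2}\sum_{i=i_0}^n\min\{1,d_i\}$. This proves (26). ∎

**Proof of Theorem B.** Since $K$ is increasing,
$$\int_{8^i}^{8^{i+1}}\frac{s^{p-5/3}}{K(s)}\,ds\le Cd_i .$$
So $I_p=\infty$ implies $\sum_id_i=\infty$, and hence $D_n\to\infty$.

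In the complete metric space $\{\theta_0\in L^1(\Omega):\theta_0\ge\theta_*\}$, consider the open sets
$$\mathcal O_l=\{\theta_0:\ D_n\,m_n(\theta_0)^{3p-2}>l\ \text{ for some }n\},\qquad l\in\mathbb N .$$
Each is dense. Indeed, given $\theta_0$ and $\delta>0$, the function
$$\theta_0+\delta\,|B_{r_n}|^{-1}\mathbf 1_{B(x_0,r_n)}$$
belongs to $\mathcal O_l$ for large $n$ and has distance $\delta$ from $\theta_0$.

By Baire's theorem, $\mathcal G=\bigcap_l\mathcal O_l$ is a dense $G_\delta$ set. Every element of $\mathcal G$ violates (26), a condition that involves neither $T$ nor the other data. Proposition 6 completes the proof. ∎

**An explicit example.** Suppose $\alpha(s)\le C(1+s^{1/3})$. This includes Fourier's law and the endpoint $\mu=1/3$. For $p=2$ we have $d_i\ge c>0$, so (26) forces $m_n(\theta_0)\le Cn^{-1/4}$. The integrable function
$$\theta_0(x)=\theta_*+|x-x_0|^{-3}\,\big|\log|x-x_0|\big|^{-9/8}\,\mathbf 1_{\{|x-x_0|<1/2\}}$$
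has $m_n(\theta_0)\ge cn^{-1/8}$. It therefore admits no weak energy solution on any time interval.
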